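\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\win}{win}

\begin{document}
\title{Short Proofs for Coding With Action-dependent Side Information
and Reconstruction Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two coding theorems of Kittichokechai, Oechtering, and Skoglund are given
short, self-contained proofs. One determines the rate-distortion-cost
function of a source with action-dependent side information and common
reconstruction. The other determines the capacity of a channel with
action-dependent state when the receiver must recover both the message and
the channel input; its formula contains the \emph{two-stage coding
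condition}. For the channel, this condition and the rate constraint are
derived together. In the converse they are two readings of one entropy
inequality, and no auxiliary variable or Csisz\'ar sum identity is needed.
In the direct part they are the two terms of one error bound, obtained from
the Poisson matching lemma without rate splitting, binning, or typical sets.
A strict concavity argument covers equality in the condition, a case that the
original coding scheme leaves out. The source coding theorem is proved with
the same tools.
\end{abstract}

\section{Introduction}

The basic models of coding with side information are due to Wyner and Ziv
\cite{WZ} for sources and to Gel'fand and Pinsker \cite{GP} for channels.
Weissman \cite{W} allowed an action sequence to influence the channel state,
and Permuter and Weissman \cite{PW} did the same for the side information of a
source. A second line of work asks for an additional reconstruction. In
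Steinberg's \emph{common reconstruction} (CR) problem \cite{St} the encoder
must know the decoder's output, and in the problem of Sumszyk and Steinberg
\cite{SS} the decoder must recover the channel input.

Kittichokechai, Oechtering, and Skoglund \cite{KOS} combined the two lines and
solved both resulting problems. Their capacity formula restricts the input
distribution by an inequality that they call the two-stage coding condition.
They prove achievability by rate splitting, superposition, and binning. Their
converse treats the rate and the condition separately. Each time it introduces
an auxiliary variable through the Csisz\'ar sum identity and then removes it.
Ahmadi and Simeone \cite{AS} also follow the auxiliary-variable route of
\cite{W} for a related problem. We know of no proof of the two theorems other
than that of their authors, and our comparisons refer to its arXiv version.

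In this work we prove both theorems in full, assuming only the elementary
properties of entropy, Fano's inequality, and the law of large numbers
\cite{CT}. The main simplification is in the capacity theorem. There a single
entropy identity yields both halves of the converse and also settles the case
of equality in the two-stage coding condition. The direct part has one error
event.

Several ingredients are borrowed. Selecting codewords by exponential random
variables is the Poisson functional representation of Li and El Gamal
\cite{LE}. Our Lemma~\ref{lem:match} is a finite form of the Poisson matching
lemma of Li and Anantharam \cite{LA}, and we reprove it. Our source code
applies their Wyner--Ziv code twice. Our channel code adds an action codebook
to their Gel'fand--Pinsker code, and averages over competing codewords in the
manner of Yassaee, Aref, and Gohari \cite{YAG}. Liu and Li \cite{LL} developed
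the matching lemma into a general achievability theorem for acyclic networks,
which we do not need. Direct converses were known when the state itself is
decoded \cite[Prop.~4]{KOS}, and for a Gaussian channel whose output depends on
the state only through the decoded signal \cite{GWS}. Our channel converse
extends the former by keeping the entropy of the state that remains after
decoding. Our source converse condenses the one in \cite{KOS}.

Section~\ref{sec:source} treats the source coding problem, and
Section~\ref{sec:channel} treats the channel coding problem and an example.
Section~\ref{sec:disc} discusses the two-stage coding condition and compares
the proofs, and Section~\ref{sec:concl} concludes. The capacity proof consists
of Lemma~\ref{lem:boundary} and Appendices~\ref{app:match}
and~\ref{app:channel}.

\textit{Notation}: Alphabets are finite, logarithms have base two, and
$X^n=(X_1,\ldots,X_n)$. For a single-letter law $P$, we write
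$P(u^n|b^n)=\prod_i P_{U|B}(u_i|b_i)$. Conditional laws are chosen arbitrarily
on null events. If $(U^n,B^n)$ is i.i.d.\ $\sim P$, the law of large numbers
gives
\begin{equation}\label{eq:lln}
-\tfrac1n\log P(U^n|B^n)\to H(U|B)\quad\text{in probability}.
\end{equation}
In the converses, $Q$ is uniform on $\{1,\ldots,n\}$ and independent of
everything else, and $U$ stands for $U_Q$. If a random variable $G$ determines
$B^n$, then
\begin{equation}\label{eq:single}
H(U^n|G)\le\sum_{i=1}^n H(U_i|B_i)=nH(U|B,Q)\le nH(U|B).
\end{equation}
Equality holds throughout if, given $G$, the sequence $U^n$ is the output of a
fixed memoryless channel with input $B^n$.

\section{Source Coding with Action-dependent Side Information and CR
Constraint}\label{sec:source}

In this section we state the source coding theorem, followed by the lemma on
which both direct parts rest.

\subsection{Problem Formulation and Main Result}

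The source $X^n$ is i.i.d.\ $\sim P_X$. A memoryless channel $P_{S_e,S_d|X,A}$
with input $(X^n,A^n)$ delivers $S_e^n$ to the encoder and $S_d^n$ to the
decoder. The distortion measure is
$d:\mathcal X\times\hat{\mathcal X}\to[0,d_{\max}]$ and the cost measure is
$\Lambda:\mathcal A\to[0,\Lambda_{\max}]$. Their averages over a block are
denoted by $d^{(n)}$ and $\Lambda^{(n)}$.

\begin{definition}
A code consists of deterministic maps
\begin{gather*}
W_1=f_1(X^n),\qquad A^n=g_a(W_1),\qquad W_2=f_2(X^n,S_e^n),\\
\tilde X^n=g(W_1,W_2,S_d^n),\qquad \hat X^n=\psi(X^n,S_e^n,A^n),
\end{gather*}
where $W_j$ takes $L_j$ values. The triple $(R,D,C)$ is \emph{achievable} if,
for every $\delta>0$ and all large $n$, some code satisfies
\begin{gather*}
\tfrac1n\log(L_1L_2)\le R+\delta,\qquad
\Pr(\hat X^n\ne\tilde X^n)\le\delta,\\
E[d^{(n)}(X^n,\tilde X^n)]\le D+\delta,\qquad
E[\Lambda^{(n)}(A^n)]\le C+\delta.
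\end{gather*}
The infimum of such $R$ is $R_{\mathrm{ac,cr}}(D,C)$.
\end{definition}

\begin{theorem}[{\cite[Thm.~1]{KOS}}]\label{thm:source}
The rate-distortion-cost function is
\[
R_{\mathrm{ac,cr}}(D,C)=\min\,[I(X;A)+I(\hat X;X,S_e|A)-I(\hat X;S_d|A)],
\]
where the minimum is over the laws
\begin{equation}\label{eq:sourcelaw}
P_X\,P_{A|X}\,P_{S_e,S_d|X,A}\,P_{\hat X|X,S_e,A}
\end{equation}
with $E[d(X,\hat X)]\le D$ and $E[\Lambda(A)]\le C$, and $\min\emptyset=\infty$.
\end{theorem}

\begin{IEEEproof}
One elementary code is used twice, first for $A^n$ and then for $\hat X^n$. The
converse expands $H(X^n,S_e^n,S_d^n)$ in two orders. The details are in
Appendix~\ref{app:source}.
\end{IEEEproof}

\begin{remark}
Let $\rho$ be the expression being minimized. Then
\begin{align}
\rho&=I(X;A)+H(\hat X|A,S_d)-H(\hat X|X,A,S_e)\label{eq:rho1}\\
&=H(X)+H(S_e,S_d|X,A)-H(S_d|A)-H(X,S_e|A,S_d,\hat X).\label{eq:rho2}
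\end{align}
The second line follows by expanding the joint entropy of the five variables in
the orders $X,A,(S_e,S_d),\hat X$ and $A,S_d,\hat X,(X,S_e)$, and using the
Markov chain $\hat X-(X,A,S_e)-S_d$.
\end{remark}

\subsection{The Matching Lemma}

Attach to each element $u$ of a finite set a \emph{clock} $T_u$. The clocks are
independent exponential random variables of mean one. For a nonnegative weight
function $q$, let $\win(q)$ be the element that minimizes $T_u/q(u)$ over the
support of $q$. Ties, which have probability zero, and the case $q\equiv0$ are
resolved by any fixed rule.

\begin{lemma}[Finite form of {\cite[Lemma~1]{LA}}]\label{lem:match}
If $p$ is a probability mass function, then $\win(p)\sim p$. If moreover
$p(u)q(u)>0$, then
\begin{equation}\label{eq:match}
\Pr\big(\win(q)\ne u\,\big|\,\win(p)=u\big)\le
\frac{p(u)}{q(u)}\sum_{u'\ne u}q(u').
\end{equation}
\end{lemma}

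\begin{IEEEproof}
See Appendix~\ref{app:match}.
\end{IEEEproof}

\section{Channel Coding with Action-dependent State and Reversible
Input}\label{sec:channel}

In this section we state the capacity theorem and the identity behind its
proof. We then treat equality in the two-stage coding condition, and show by an
example that this case cannot be ignored.

\subsection{Problem Formulation and Main Result}

A memoryless channel $P_{S_e,S_d|A}$ turns the actions $A^n$ into the states
$(S_e^n,S_d^n)$. The encoder sees all of $S_e^n$ before it chooses $X^n$. A
second memoryless channel $P_{Y|X,S_e,S_d}$ then produces $Y^n$, and the decoder
sees $(Y^n,S_d^n)$.

\begin{definition}
Let $M$ be uniform on $\{1,\ldots,L\}$. A code consists of deterministic maps
\[
A^n=f_a(M),\quad X^n=f(M,S_e^n),\quad
\hat M=g_m(Y^n,S_d^n),\quad \hat X^n=g_x(Y^n,S_d^n).
\]
The rate $R$ is \emph{achievable} if, for every $\delta>0$ and all large $n$,
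some code satisfies $\frac1n\log L\ge R-\delta$, $\Pr(\hat M\ne M)\le\delta$,
and $\Pr(\hat X^n\ne X^n)\le\delta$. The supremum of such $R$ is the capacity
$C$.
\end{definition}

\begin{theorem}[{\cite[Thm.~2]{KOS}}]\label{thm:channel}
The capacity is
\[
C=\max\,[I(A,X;Y,S_d)-I(X;S_e|A)],
\]
where the maximum is over the laws
$P_A\,P_{S_e,S_d|A}\,P_{X|A,S_e}\,P_{Y|X,S_e,S_d}$ that satisfy the two-stage
coding condition
\[
I(X;Y,S_d|A)-I(X;S_e|A)\ge0.
\]
\end{theorem}

\begin{IEEEproof}
The encoder and the decoder select pairs $(m,x^n)$ with the same clocks, and
Lemma~\ref{lem:match} bounds the probability that they disagree.
Lemma~\ref{lem:boundary} below covers equality in the condition. The converse
expands $H(M,S_e^n,Y^n,S_d^n)$ in two orders. The details are in
Appendix~\ref{app:channel}.
\end{IEEEproof}

From now on, put $S=S_e$ and $V=(Y,S_d)$. Since $X^n$ is a function of
$(M,S^n)$, the sequence $V^n$, given $(M,S^n)$, is the output of the memoryless
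channel
\[
P_{V|A,S,X}(y,s_d|a,s,x)=P_{S_d|A,S_e}(s_d|a,s)\,P_{Y|X,S_e,S_d}(y|x,s,s_d).
\]
Let $\mathcal P$ be the set of laws $P_A\,P_{S|A}\,P_{X|A,S}\,P_{V|A,S,X}$, the
second and fourth factors being the given channels. Prescribing these factors
imposes linear equations on the joint law, so $\mathcal P$ is compact and
convex. Define the continuous functions
\begin{equation}\label{eq:def}
\Delta=H(X|A,S)-H(X|A,V),\qquad J=I(A;V)+\Delta
\end{equation}
on $\mathcal P$. Theorem~\ref{thm:channel} says that
$C=\max\{J(P):P\in\mathcal P,\ \Delta(P)\ge0\}$. The maximum exists and is
nonnegative, because a constant $X$ gives $\Delta=0$.

Expanding $H(S,X,V|A)$ in the orders $S,X,V$ and $V,X,S$ gives the identity on
which we rely:
\begin{equation}\label{eq:key}
\begin{gathered}
\Delta=H(V|A)+F,\qquad J=H(V)+F,\\
\text{where}\quad F=H(S|A,X,V)-H(S|A)-H(V|A,S,X).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:boundary}
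Let $P\in\mathcal P$ satisfy $\Delta(P)\ge0$ and $J(P)>R$. Then some
$P'\in\mathcal P$ with $J(P')>R$ has either $\Delta(P')>0$ or a constant input
$X$.
\end{lemma}

\begin{IEEEproof}
We may assume $\Delta(P)=0$. Let $P_0\in\mathcal P$ have the same $P_A$ as $P$
and a constant input, so that $\Delta(P_0)=0$. If $(A,V)$ has the same law under
$P$ and $P_0$, then $J(P_0)=I(A;V)=J(P)$, and we take $P'=P_0$.

Otherwise let $P_\lambda=(1-\lambda)P+\lambda P_0$. Along this segment $H(A)$ is
constant and the law of $(A,V)$ changes, so $H(V|A)=H(A,V)-H(A)$ is strictly
concave in $\lambda$. The function $F$ is concave: its first term is a
conditional entropy, and its other two terms are affine because the channels
are fixed. By \eqref{eq:key}, $\Delta(P_\lambda)$ is strictly concave. It
vanishes at $\lambda=0$ and $\lambda=1$, so it is positive in between. Take
$P'=P_\lambda$ with $\lambda>0$ small.
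\end{IEEEproof}

The concavity of $\Delta$ was observed in \cite[App.~E]{KOS}; the proof above
adds its strictness in the law of $(A,V)$.

\begin{remark}\label{rem:general}
Nothing in the proof depends on the special form of $P_{V|A,S,X}$.
Theorem~\ref{thm:channel} therefore also holds when the action is a direct input
to the second channel, as in \cite[Remark~2]{KOS}.
\end{remark}

\subsection{A Consequence and an Example}

Theorem~\ref{thm:channel} and Lemma~\ref{lem:boundary} immediately give the
following.

\begin{corollary}\label{cor:const}
If $\Delta\le0$ on all of $\mathcal P$, then $C$ is the maximum of $I(A;V)$ over
the laws in $\mathcal P$ with constant $X$.
\end{corollary}

\emph{Example: Memory Cell With a Rewrite Option} \cite[Example~1]{KOS}.
All variables are binary, $S_d$ is absent, and $S$ is the output of a binary
symmetric channel with input $A$ and crossover probability $\theta$. If $X=0$,
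then $Y=S$. If $X=1$, then $Y$ is the output of a fresh use of that channel with
input $A$. With $D(\cdot\|\cdot)$ denoting relative entropy, every law in
$\mathcal P$ satisfies
\[
I(X;Y|A)\le E\big[D(P_{Y|A,X}\|P_{S|A})\big]
\le E\big[D(P_{S|A,X}\|P_{S|A})\big]=I(X;S|A).
\]
The middle inequality holds because the first divergence equals the second when
$X=0$ and vanishes when $X=1$. Hence no law has $\Delta>0$.
Corollary~\ref{cor:const} gives $C=1-h(\theta)$, where $h$ is the binary entropy
function. At $\theta=0.1$ this is $0.5310$, the value found numerically in
\cite{KOS}.

\section{Discussion on the Two-stage Coding Condition and the
Proofs}\label{sec:disc}

\subsection{Two-stage Coding Condition}

The decoder can lose the true pair $(M,X^n)$ to a pair with another message, or
to a pair with the same message and another input. In the error bound
\eqref{eq:error}, the first kind of competitor gives the constraint $R<J$ and
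the second gives $\Delta>0$. In the converse, the two constraints come from the
two ways of applying the chain rule to $H(M,V^n)$ in \eqref{eq:master}.

The achievability argument in \cite[App.~D]{KOS} concludes under $\Delta>0$,
while the theorem allows $\Delta=0$. Continuity alone does not bridge the
difference, since in the example no law has $\Delta>0$.
Lemma~\ref{lem:boundary} supplies this step.

\subsection{Comparison With Earlier Proofs}

Table~\ref{tab:compare} lists what each proof uses. There is one further saving.
When the chosen codeword itself must be decoded, the other codewords in its bin
are not independent of the channel output, and a binning proof must account for
this \cite{GWS}. The bound \eqref{eq:match} is already conditioned on the
encoder's choice, so no additional argument is needed here.

\begin{table}[h]
\caption{Ingredients of the proofs}\label{tab:compare}
\centering
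\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.9cm}|p{6.3cm}|p{5.2cm}|}
\hline
Part & Proof in \cite{KOS} & Present proof\\
\hline
Channel, direct part &
Rate splitting, binning, three typicality lemmas, seven error events &
One use of Lemma~\ref{lem:match}, one error event\\
Channel, $\Delta=0$ & Not covered by the scheme & Lemma~\ref{lem:boundary}\\
Channel, converse &
Two derivations, each with an auxiliary variable and the Csisz\'ar sum identity;
two Markov chain lemmas &
One inequality, \eqref{eq:master}\\
Source, direct part &
Binning, three typicality lemmas, six error events &
One code from Lemma~\ref{lem:match}, used twice\\
Source, converse &
Entropy bounds and a convexity lemma & One inequality, \eqref{eq:sconv}\\
\hline
\end{tabular}
\end{table}

A shorter direct part might also be sought in the network theorem of \cite{LL}.
That theorem rests on a generalized matching lemma and a refinement lemma. Its
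asymptotic form assumes strict inequalities, so the boundary case and the
converse would still have to be supplied.

\section{Conclusion}\label{sec:concl}

We proved the two coding theorems of \cite{KOS} with one matching lemma and one
entropy expansion for each converse. In both problems the additional
reconstruction requirement shortens the converse. It lets the reconstructed
sequence be placed in the conditioning at the cost of a Fano term, after which
every remaining entropy has an immediate single-letter bound.

\appendices

\section{Proof of Lemma \ref{lem:match}}\label{app:match}

Fix $u$ with $p(u)>0$. For any constants $c(u')\ge0$, conditioning on $T_u$
gives
\[
\Pr\big(T_{u'}>c(u')T_u\text{ for all }u'\ne u\big)
=E\Big[e^{-T_u\sum_{u'\ne u}c(u')}\Big]
=\frac1{1+\sum_{u'\ne u}c(u')}.
\]
For $c(u')=p(u')/p(u)$, the event is $\{\win(p)=u\}$ up to a null set, and its
probability is $p(u)$. For $c(u')=p(u')/p(u)+q(u')/q(u)$, the event implies
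$\win(p)=\win(q)=u$. Its probability is $p(u)/(1+r)\ge p(u)(1-r)$, where $r$ is
the right side of \eqref{eq:match}. Dividing by $p(u)$ proves \eqref{eq:match}.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:source}}\label{app:source}

\subsection{Achievability Proof of Theorem \ref{thm:source}}

\textit{One-stage Code} \cite{LA}: Let $P$ be a law of $(Z,B,U)$ with $U-Z-B$.
Let $(Z^n,B^n)$ be i.i.d., with $Z^n$ known to a sender and $B^n$ to a receiver.
Take $L=\lceil2^{nR'}\rceil$ with $R'>H(U|B)-H(U|Z)$. Attach clocks, independent
of $(Z^n,B^n)$, to the pairs $(w,u^n)\in\{1,\ldots,L\}\times\mathcal U^n$, and
put
\[
p(w,u^n)=P(u^n|Z^n)/L,\qquad q(w,u^n)=1_{\{w=W\}}P(u^n|B^n).
\]
The sender selects $(W,U^n)=\win(p)$ and sends $W$. The receiver outputs the
sequence in $\win(q)$.

By Lemma~\ref{lem:match}, $(Z^n,B^n,U^n)$ is i.i.d.\ $\sim P$. Given
$(Z^n,B^n,W,U^n)$, the weights $q$ are fixed and sum to one. By
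\eqref{eq:match} and \eqref{eq:lln}, the receiver's output differs from $U^n$
with probability at most
\begin{equation}\label{eq:stage}
E\Big[\min\Big\{1,\frac{P(U^n|Z^n)}{L\,P(U^n|B^n)}\Big\}\Big]\to0.
\end{equation}

\textit{Encoding and Decoding}: Fix a law \eqref{eq:sourcelaw} that meets the
distortion and cost constraints. Use the one-stage code twice, with independent
clocks.
\begin{enumerate}
\item Take $Z=X$, $B$ constant, and $U=A$. The sender is $f_1$ and the receiver
is $g_a$. Both terminals can compute the action $g_a(W_1)$.
\item Take $Z=(X,A,S_e)$, $B=(A,S_d)$, and $U=\hat X$. The sender's index and
sequence define $f_2$ and $\psi$, and the receiver is $g$.
\end{enumerate}
By \eqref{eq:rho1}, the two rates can be chosen with sum below $\rho+\delta$.

\textit{Analysis of Probability of Error}: Consider an ideal system in which the
sequence selected by the first sender serves as the action everywhere. It can be
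coupled with the actual system so that the two coincide unless the first
receiver errs, and this has vanishing probability by \eqref{eq:stage}. In the
ideal system $(X^n,A^n,S_e^n,S_d^n)$ is i.i.d.\ and independent of the second
set of clocks. So \eqref{eq:stage} applies to the second stage, and
$(X^n,A^n,\hat X^n)$ is i.i.d.\ with the chosen law. By the law of large
numbers, the event
\[
\mathcal E=\{\hat X^n\ne\tilde X^n\}\cup
\{d^{(n)}(X^n,\tilde X^n)>D+\tfrac\delta2\}\cup
\{\Lambda^{(n)}(A^n)>C+\tfrac\delta2\}
\]
has vanishing probability in the ideal system, hence also in the actual one. Fix
values of the clocks for which $\Pr(\mathcal E)$ is at most its average. Since
$d$ and $\Lambda$ are bounded, the resulting deterministic code meets all the
requirements for $(\rho,D,C)$ when $n$ is large. \hfill$\blacksquare$

\subsection{Converse Proof of Theorem \ref{thm:source}}

Take a code that meets the requirements for $(R,D,C)$ with tolerance $\delta$,
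and let $W=(W_1,W_2)$. The sequence $A^n$ is a function of $X^n$, and $\hat X^n$
is a function of $(X^n,S_e^n)$. Hence $X_i\sim P_X$, and $S_{e,i}$ given
$(X_i,A_i)$ has the law $P_{S_e|X,A}$. Likewise, $S_{d,i}$ given
$(X_i,A_i,S_{e,i},\hat X_i)$ has the law $P_{S_d|X,A,S_e}$. These three laws do
not depend on $i$, so $(X,A,S_e,S_d,\hat X)$ has a law of the form
\eqref{eq:sourcelaw}. It satisfies
\[
E[d(X,\hat X)]\le D+\delta+\delta d_{\max},\qquad E[\Lambda(A)]\le C+\delta.
\]
Now $W$ determines $A^n$, and $(W,S_d^n)$ determines $\tilde X^n$. By
\eqref{eq:single} and Fano's inequality,
\begin{align}
&nH(X)+nH(S_e,S_d|X,A)=H(X^n,S_e^n,S_d^n)\nonumber\\
&\quad\le H(W)+H(S_d^n|W)+H(\hat X^n|W,S_d^n)
 +H(X^n,S_e^n|W,S_d^n,\hat X^n)\nonumber\\
&\quad\le n(R+\delta)+nH(S_d|A)+\big(1+n\delta\log|\hat{\mathcal X}|\big)
 +nH(X,S_e|A,S_d,\hat X).\label{eq:sconv}
\end{align}
By \eqref{eq:rho2}, this says that
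$\rho\le R+\delta+1/n+\delta\log|\hat{\mathcal X}|$. Let $\delta\to0$ and
$n\to\infty$. The laws \eqref{eq:sourcelaw} form a compact set, and any limit
point meets both constraints and has $\rho\le R$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:channel}}\label{app:channel}

\subsection{Achievability Proof of Theorem \ref{thm:channel}}

Rate zero is achieved by one message and a constant input. Let
$0<R<\max\{J:\Delta\ge0\}$ and $L=\lceil2^{nR}\rceil$. By
Lemma~\ref{lem:boundary}, we can fix $P\in\mathcal P$ with $J>R$ such that either
$\Delta>0$ or $X$ is constant.

\textit{Codebook Generation}: Draw $a^n(1),\ldots,a^n(L)$ independently, each
i.i.d.\ $\sim P_A$. Independently, attach a clock to every pair
$(m',x^n)\in\{1,\ldots,L\}\times\mathcal X^n$.

\textit{Encoding}: For the message $m$, take the action $A^n=a^n(m)$. After
observing $S^n$, transmit the sequence $X^n$ in $\win(p)$, where
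\[
p(m',x^n)=1_{\{m'=m\}}P(x^n|A^n,S^n).
\]

\textit{Decoding}: Output $(\hat M,\hat X^n)=\win(q)$, where
\[
q(m',x^n)=P(x^n,V^n|a^n(m')).
\]

\textit{Analysis of Probability of Error}: Fix the message $m$. The action
codebook and $S^n$ are independent of the clocks. By Lemma~\ref{lem:match},
$X^n$ has the conditional law $P(\cdot|A^n,S^n)$ given them. Thus
$(A^n,S^n,X^n,V^n)$ is i.i.d.\ $\sim P$ and independent of the codewords
$a^n(m')$, $m'\ne m$.

Condition on the action codebook and on $(S^n,X^n,V^n)$. This fixes $p$ and $q$,
and $q(m,X^n)>0$ almost surely. The output $V^n$ depends on the clocks only
through $X^n$, so the clocks are conditioned only on $\win(p)=(m,X^n)$. By
\eqref{eq:match}, the conditional probability of
$(\hat M,\hat X^n)\ne(m,X^n)$ is at most
\[
\frac{P(X^n|A^n,S^n)}{P(X^n,V^n|A^n)}
\Big[P(V^n|A^n)-P(X^n,V^n|A^n)+\sum_{m'\ne m}P(V^n|a^n(m'))\Big].
\]
Averaging over the other codewords replaces each term of the sum by $P(V^n)$.
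Since a probability is at most one, the overall error probability is at most
\begin{equation}\label{eq:error}
E\bigg[\min\bigg\{1,\ \frac{P(X^n|A^n,S^n)}{P(X^n|A^n,V^n)}
\Big(\big[1-P(X^n|A^n,V^n)\big]+\frac{L\,P(V^n)}{P(V^n|A^n)}\Big)\bigg\}\bigg].
\end{equation}
By \eqref{eq:lln} and \eqref{eq:def}, with $o(1)\to0$ in probability,
\[
\frac{P(X^n|A^n,S^n)}{P(X^n|A^n,V^n)}=2^{-n(\Delta+o(1))},\qquad
\frac{L\,P(V^n)}{P(V^n|A^n)}=2^{n(R-I(A;V)+o(1))}.
\]
The second term in \eqref{eq:error} therefore contributes $2^{n(R-J+o(1))}$,
which tends to zero in probability. The first term tends to zero if $\Delta>0$,
and is identically zero if $X$ is constant. By bounded convergence,
\eqref{eq:error} tends to zero. Some realization of the codebook and the clocks
does at least as well as the average, and it defines the required deterministic
code. \hfill$\blacksquare$

\subsection{Converse Proof of Theorem \ref{thm:channel}}

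Take a code whose two error probabilities are at most $\delta<1$, and put
$\epsilon=1/n+\delta\log|\mathcal X|$. Each $(A_i,S_i,X_i,V_i)$ has its law in
the convex set $\mathcal P$, and hence so does $(A,S,X,V)$. Recall that $M$
determines $A^n$ and that $(M,S^n)$ determines $X^n$. Then
\begin{align*}
\log L+nH(S|A)+nH(V|A,S,X)
&\overset{(a)}{=}H(M,S^n,V^n)\\
&\overset{(b)}{\le}H(M,V^n)+H(X^n|V^n)+H(S^n|M,X^n,V^n)\\
&\overset{(c)}{\le}H(M,V^n)+n\epsilon+nH(S|A,X,V),
\end{align*}
where $(a)$ is the chain rule with the equality case of \eqref{eq:single}, $(b)$
follows by adjoining $X^n$ and applying the chain rule in the order
$(M,V^n),X^n,S^n$, and $(c)$ uses Fano's inequality and \eqref{eq:single}. In
the notation of \eqref{eq:key},
\begin{equation}\label{eq:master}
\log L\le H(M,V^n)+nF+n\epsilon.
\end{equation}
By \eqref{eq:single} and Fano's inequality, we have both
\begin{align*}
H(M,V^n)&=H(M)+H(V^n|M)\le\log L+nH(V|A),\\
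H(M,V^n)&=H(V^n)+H(M|V^n)\le nH(V)+1+\delta\log L.
\end{align*}
Substituting each in \eqref{eq:master} and using \eqref{eq:key} gives, for one
and the same law in $\mathcal P$,
\[
0\le\Delta+\epsilon
\qquad\text{and}\qquad
(1-\delta)\tfrac1n\log L\le J+\epsilon+\tfrac1n.
\]
If $R$ is achievable, apply this to codes with $\delta\to0$, $n\to\infty$, and
$\frac1n\log L\ge R-\delta$. Since $\mathcal P$ is compact, the corresponding
laws have a limit point, and it satisfies $\Delta\ge0$ and $J\ge R$.
\hfill$\blacksquare$

\end{document}
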